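\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Stabilizing All Moduli in String Gas Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gas of heterotic strings can fix the size and shape of a compact torus, but not the dilaton. We determine which gases of strings, monopoles and dyons fix all 134 moduli of the heterotic string on a six-torus. The answer is a pair of algebraic conditions on the charges. When they hold, every expanding, homogeneous and spatially flat solution converges to the same point of moduli space, whatever its initial moduli, velocities, anisotropy and momentum distribution. Three species suffice, and two never do. If this point lies in a well of a sufficiently weak potential, the gas deposits the moduli in the well without overshoot.
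\\\\PACS Nos.: 98.80.Cq, 11.25.Mj
\end{abstract}

\begin{quote}\small
{\bf R\'esum\'e.} Nous d\'eterminons quels gaz de cordes, de monop\^oles et de dyons fixent les 134 modules de la corde h\'et\'erotique sur un tore de dimension six, dilaton compris. Sous deux conditions alg\'ebriques sur les charges, toute solution homog\`ene, spatialement plate et en expansion converge vers un m\^eme point. Trois esp\`eces suffisent, et deux ne suffisent jamais.
\end{quote}

\section{Introduction}

String Gas Cosmology (SGC) describes the early universe as a compact space filled with string matter \cite{BV,TV,ABE}. Once three dimensions have become large, the same matter should hold the remaining moduli in place. The review \cite{RHB} explains how heterotic states which are massless at the self-dual radius do so for the radion \cite{Patil,Watson} and for the shape moduli \cite{shape}. It singles out the dilaton as the modulus which is left over.

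In this paper we solve the stabilization problem for homogeneous cosmologies of the heterotic string on $T^6$, in the dilute gas approximation. We keep all of the moduli: the internal metric, the two-form, the Wilson lines, the axion and the dilaton. We work in the four-dimensional Einstein frame and do not linearize the field equations.

There are three results. Theorem 1 gives necessary and sufficient conditions on the charges for the rest energy of a gas to confine all moduli. Theorem 2 shows that, for species which are massive throughout moduli space, the same conditions are necessary and sufficient for a global attractor. The massless states of SGC may be added under a compatibility condition which our examples satisfy. Theorem 3 shows how the gas hands the moduli over to a potential. The last two results rest on a convexity property of the mass formula, which we establish also for quarter-BPS dyons.

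Section 2 describes the problems left open by earlier work, and Section 3 sets up the model. The conditions on the charges are derived in Section 4 and the dynamics in Section 5. We end with explicit gases and with the problems which remain.

\section{Open Problems of Moduli Stabilization by a Gas}

Several proposals address the dilaton. Kaloper, Rahmfeld and Sorbo \cite{KRS} observed that electric states resist strong coupling while magnetic states resist weak coupling, so that a gas containing both traps the coupling and can later release it into a potential well. They treated a single modulus, by approximate solutions and numerically. We build on their physical idea. Danos, Frey and Brandenberger \cite{DFB} combined a string gas with gaugino condensation and showed linear stability of the radion and the dilaton. Sano and Suzuki \cite{SS} found type II gases of D-branes and Kaluza-Klein monopoles whose energy has a minimum in the dilaton and the six radii. Estes, Liu and Partouche \cite{ELP} found local minima of the heterotic free energy for all internal moduli. In four dimensions their dilaton continues to run, and they suggested that five-branes might stop it.

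The first issue which these studies leave open is the {\bf classification problem}: which gases fix every modulus, including the off-diagonal ones? This question was raised for type II gases in \cite{SS}.

The second is the {\bf initial condition problem}. A minimum of the energy need not attract solutions which start far from it, with large velocities, large shear or a relativistic gas. The restoring force dilutes as the universe expands, and one must show that it acts for long enough.

The third is the {\bf overshoot problem} \cite{BS}. A potential is of use only if the moduli come to rest in its well. Recent work finds that this can be highly sensitive to the initial abundances of string loops \cite{loops}, and that a populated tower of states can itself sustain a runaway \cite{stasis}.

Our tools have precedents. Matter with field-dependent masses drives scalars towards a minimum of the mass \cite{Damour}, and the minima of a single BPS mass are the black hole attractor points \cite{FKS}. The convexity of the norm of a vector along geodesics of a symmetric space, and its link to one-parameter subgroups, come from invariant theory \cite{KN}. Convexity has also been used for five-dimensional attractors \cite{WZ} and for mass functions on K3 categories \cite{K3}. Monotone functions are a standard tool in Bianchi cosmology \cite{HU}, as is the addition of a small cross term to the energy of a damped system \cite{HZ}.

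\section{Overview of the Heterotic Gas}

We set $8\pi G=1$. Before duality identifications, the moduli space is \cite{Sen1}
\be
{\cal M}=\frac{SL(2,\mathbb R)}{SO(2)}\times\frac{O(6,22)}{O(6)\times O(22)}\, .
\ee
It is complete, simply connected and non-positively curved. We write a point as $\varphi=(\tau,z)$. Here $\tau=\tau_1+i\tau_2$ is the axion-dilaton, with weak coupling at large $\tau_2$, and $z$ stands for the 132 internal moduli.

A state carries electric and magnetic charges $Q,P\in\mathbb R^{6,22}$, regarded as row vectors. Represent $z$ by $g\in O(6,22)$, and split any vector as $qg=(q_R,q_L)$, so that $q\cdot q=|q_R|^2-|q_L|^2$. The dressed charge is the $2\times28$ matrix
\be
Z=(Z_R,Z_L)=h\begin{pmatrix}Q\\P\end{pmatrix}g\, ,\qquad
h=\frac1{\sqrt{\tau_2}}\begin{pmatrix}1&-\tau_1\\0&\tau_2\end{pmatrix}.
\ee
We are free to multiply $h$ on the left by $SO(2)$ and $g$ on the right by $O(6)\times O(22)$. Along a geodesic,
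\be\label{geo}
Z(s)=e^{sA}\,Z\,\exp\left[s\begin{pmatrix}0&B^T\\B&0\end{pmatrix}\right],
\ee
where $A$ is symmetric and traceless and $B$ is a $22\times6$ matrix. The squared speed is $\tr A^2+\tr B^TB$.

Up to a constant factor which plays no role, the Einstein frame mass of a BPS state is \cite{CY,Sen2}
\be\label{bps}
m^2=\tr Z_RZ_R^T+2\sqrt{\det Z_RZ_R^T}\, .
\ee
The state is half-BPS if $Q$ and $P$ are parallel, and quarter-BPS otherwise. We also allow non-BPS perturbative strings. These have $P=0$, oscillator levels $N_R\geq1$ and $N_L\geq0$, and tree-level mass
\be\label{nonbps}
m^2=\frac{|Q_R|^2+2N_R}{\tau_2}\, ,\qquad Q\cdot Q=2(N_L-N_R-1)\, .
\ee

A species is called {\bf regular} if it is a non-BPS string, or a charged BPS state for which the Gram matrix of $Q$ and $P$ is positive semi-definite. This includes momentum and winding modes, wrapped five-branes, Kaluza-Klein monopoles and all single-centred BPS black holes. The gas contains a finite, non-zero number of regular species, with comoving number densities $n_i(t)$. Particles and antiparticles are counted together. The gas carries no net charge or current, so the mean gauge fields vanish.

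We assume that the regular species {\bf freeze out}. With the scale factor normalized to $a(0)=1$, this means
\be\label{freeze}
\left|\ln\big(n_i(t)/\bar n_i\big)\right|\leq\eta/a(t)
\ee
for constants $\bar n_i>0$ and $\eta\geq0$, where $\eta$ need not be small. The central object of our analysis is the rest energy
\be\label{E}
E(\varphi)=\sum_{i\ {\rm regular}}\bar n_i\,m_i(\varphi)\, .
\ee

The gas may also contain finitely many {\bf light} species, whose comoving numbers are bounded but otherwise arbitrary functions of time. They are of two kinds. The first is neutral radiation, with $m\equiv0$. The second consists of the half-BPS states which become massless at an enhanced symmetry point $z_*$, such as those used in \cite{Patil,Watson}. If the second kind is present, we require that
\be\label{compat}
E(\tau,z)\geq E(\tau,z_*)\qquad\hbox{for all }\tau,z\, .
\ee
This holds whenever the regular charges are purely right-moving at $z_*$. Indeed, $Z_RZ_R^T-Z_LZ_L^T$ is independent of $z$, and both mass formulas increase with $Z_RZ_R^T$.

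The metric is the general Bianchi I metric $ds^2=dt^2-a^2\hat g_{jk}(t)dx^jdx^k$, with $\det\hat g=1$. We put $H=\dot a/a$, and the shear is $\sigma=\frac12\hat g^{-1}\dot{\hat g}$. Species $i$ has a momentum distribution $\mu_i(t)$ of total weight $n_i(t)$, and a particle of momentum $k$ has energy $\epsilon=(m_i^2+k^2)^{1/2}$. The density, mean pressure and scalar source are given by
\be\label{matter}
a^3\rho=\sum_i\int\epsilon\,d\mu_i\, ,\quad
a^3p=\sum_i\int\frac{k^2}{3\epsilon}\,d\mu_i\, ,\quad
J=\sum_i\nabla m_i\int\frac{m_i}{\epsilon}\,d\mu_i\, .
\ee
The sums include the light species, and a term of $J$ is zero where its mass vanishes. Define the comoving kinetic and total energies
\be
K=\tfrac12a^3\left(|\dot\varphi|^2+\tr\sigma^2\right),\qquad W=K+a^3\rho\, .
\ee
Allowing for a smooth potential $\lambda V(\varphi)$ with $\lambda\geq0$, the field equations include
\begin{align}
3H^2&=a^{-3}W+\lambda V\, ,\label{fried}\\
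\dot H&=-a^{-3}K-\tfrac12(\rho+p)\, ,\label{hdot}\\
D_t\dot\varphi+3H\dot\varphi&=-a^{-3}J-\lambda\nabla V\, ,\label{kg}
\end{align}
where $D_t$ is the covariant derivative on ${\cal M}$.

By a solution we mean any history on $t\geq0$ which satisfies these equations and (\ref{freeze}), with $H(0)>0$ and finite $W(0)$. We impose no particular evolution law on the $\mu_i$. The gas may therefore be collisionless, thermal, or anything in between.

Condition (\ref{freeze}) is automatic if $\lambda=0$ and the reactions are two-body, in the sense that $|\dot n_i|\leq\kappa\rho n_i$ for some constant $\kappa$. Equation (\ref{Wprime}) below gives $H\leq H(0)a^{-3/2}$. Hence $|d\ln n_i/d\ln a|\leq3\kappa H(0)a^{-3/2}$, which yields (\ref{freeze}) with $\eta=2\kappa H(0)$.

\section{Conditions on the Charges}

We call $E$ {\bf confining} if it tends to infinity whenever $\varphi$ leaves all compact sets.

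\begin{theorem}
Let $E=\sum_i\bar n_im_i$ be a finite sum of masses of the form (\ref{bps}) or (\ref{nonbps}), regular or not, with $\bar n_i>0$. Then $E$ is confining if and only if both of the following hold.
\begin{itemize}
\item[(I)] No non-zero null vector of $\mathbb R^{6,22}$ is orthogonal to all the $Q_i$ and $P_i$.
\item[(II)] For every real $(\alpha,\beta)\neq(0,0)$, the span of the vectors $\alpha Q_i+\beta P_i$ contains a vector of positive norm. If a non-BPS string is present, this is required only for $\alpha=0$.
\end{itemize}
\end{theorem}

{\it Proof.} A BPS mass lies between $\|Z_R\|$ and $\sqrt2\|Z_R\|$, where $\|Z_R\|^2=\tr Z_RZ_R^T$. So $E$ is bounded on a set exactly when every $Z_R$ is bounded and, if a non-BPS string is present, $1/\tau_2$ is bounded as well.

Suppose that $E$ is bounded along a sequence which leaves all compact sets. By the polar decomposition we may take its representatives $h_k$ and $g_k$ to be symmetric and positive. We pass to subsequences as needed.

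If $h_k$ is bounded, the largest eigenvalue $\ell_k$ of $g_k$ diverges. Its unit eigenvector $e_k$ is null, since $e_k\cdot e_k=\ell_k^2\,e_k\cdot e_k$. For $q=Q_i$ or $P_i$, the quantity $|qg_k|^2=2|q_R|^2-q\cdot q$ is bounded. The Euclidean product of $q$ with $e_k$ is therefore $O(1/\ell_k)$. Take a limit of the $e_k$ and reverse the sign of its last 22 components. The resulting null vector violates (I).

If $h_k$ is unbounded, let $\ell_k\to\infty$ be its largest eigenvalue, with unit eigenvector $(\alpha_k,\beta_k)\to(\alpha,\beta)$. The right-moving part of $\alpha_kQ_i+\beta_kP_i$ is $O(1/\ell_k)$. Since $q\cdot q\leq|q_R|^2$ for every $q$, each linear combination of the limits $\alpha Q_i+\beta P_i$ has non-positive norm. If a non-BPS string is present, the bound $1/\tau_2\geq\ell_k^2\alpha_k^2$ forces $\alpha=0$. Thus (II) is violated.

Conversely, let a null vector $e$ violate (I). Choose a null $\tilde e$ with $e\cdot\tilde e=1$. Let $g_s$ contract $e$ by $\exp(-s)$, stretch $\tilde e$ by $\exp(s)$, and fix their orthogonal complement. No charge has a component along $\tilde e$, so all masses stay bounded as $s\to\infty$ at fixed $\tau$.

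Finally, let a unit vector $(\alpha,\beta)$ violate (II). The corresponding span is negative semi-definite, so it is an orthogonal sum $\Sigma\oplus I$ with $\Sigma$ negative definite and $I$ totally null. Choose a totally null $\tilde I\subset\Sigma^\perp$ dual to $I$. Let $g_s$ scale $I$ by $e^{-s}$ and $\tilde I$ by $e^s$, fixing their orthogonal complement, and then apply a fixed transformation which makes $\Sigma$ purely left-moving. Right-moving parts are now $O(e^{-s})$ on $\Sigma\oplus I$ and $O(e^s)$ for all other vectors. Let $h_s$ have rows $e^s(\alpha,\beta)$ and $e^{-s}(-\beta,\alpha)$. Then every $Z_R$ is bounded. If $\alpha=0$, so is $1/\tau_2=e^{-2s}$. \hfill$\square$

\medskip
Two consequences are immediate. Perturbative strings alone have $P_i=0$ and violate (II), which accounts for the known difficulty with the dilaton \cite{BBC}. Also, a subspace without null vectors is definite and has dimension at most 22. Condition (I) therefore forces the charges to span at least six dimensions. A confining gas needs {\bf at least three species}, and at least six if it contains no quarter-BPS dyons.

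Confinement by itself does not exclude several competing minima. For regular species they are excluded by the following property.

\begin{lemma}
The mass of a regular species is smooth and positive on ${\cal M}$. Along every geodesic it satisfies $m''\geq0$. If $m''=0$ at one point, then $m$ is constant on the whole geodesic.
\end{lemma}

{\it Proof.} Suppose first that $(Q,P)=(v_1q,v_2q)$, with $v=(1,0)^T$ for a non-BPS string. Then
\be\label{rankone}
m^2=\tfrac12|hv|^2\left(|qg|^2+c_0\right).
\ee
Here $c_0=q\cdot q\geq0$ for a BPS state, and $c_0=2(N_L+N_R-1)\geq0$ otherwise. So $m$ is the length of the non-zero vector $\psi=hv\otimes(qg,\sqrt{c_0})/\sqrt2$. By (\ref{geo}), $\psi(s)=e^{s\Xi}\psi$ with $\Xi$ symmetric. The Cauchy-Schwarz inequality gives
\be\label{normconvex}
m\,m''=2|\Xi\psi|^2-\frac{\langle\psi,\Xi\psi\rangle^2}{|\psi|^2}\geq|\Xi\psi|^2\, ,
\ee
which proves the lemma in this case.

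Now let $Q$ and $P$ be linearly independent. Regularity means $Z_RZ_R^T\geq Z_LZ_L^T$. A combination of the rows of $Z$ with no right-moving part would therefore vanish. Hence $Z_R$ has rank two everywhere, and $m$ is smooth and positive.

By rotations and a rescaling of the charge, we arrange that at $s=0$
\be
Z_R=(S,0)\, ,\qquad Z_L=S\Gamma\, ,\qquad S={\rm diag}(s_1,s_2)\, ,
\ee
with $s_j>0$, $m=s_1+s_2=1$ and $\Gamma^T\Gamma\leq1$. Split $Z_R(s)=(M,N)$ and $B=(B_1,B_2)$ into their first two and last four columns, and let $N_j$ be the rows of $N$. Since $N=O(s)$, expansion of the determinant in (\ref{bps}) gives
\be
m^2=(\tr M)^2+(M_{12}-M_{21})^2+\sum_j|N_j|^2/s_j+O(s^3)\, .
\ee
With $\omega=M'_{12}-M'_{21}$, it follows that at $s=0$
\be\label{mpp}
m''=\tr M''+\omega^2+\sum_j|N_j'|^2/s_j\, .
\ee

Define $U=A+\Gamma B_1$ and $D=\tr\big[SB_1^T(1-\Gamma^T\Gamma)B_1\big]\geq0$. From (\ref{geo}),
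\begin{align}
M'&=AS+S\Gamma B_1=[A,S]+SU\, ,\\
\tr M''&=\tr\left(A^2S+2AS\Gamma B_1+SB_1^TB_1\right)\nonumber\\
&=\tr(SU^TU)+2\tr([A,S]U)+D\, .
\end{align}
Put $b=2(s_1-s_2)A_{12}$. Then $2\tr([A,S]U)=b(U_{12}-U_{21})$ and $\omega=s_1U_{12}-s_2U_{21}-b$. Eliminating $b$ in favour of $\omega$ turns (\ref{mpp}) into a sum of non-negative terms:
\begin{align}
m''={}&s_1U_{11}^2+s_2U_{22}^2+\tfrac12(U_{12}^2+U_{21}^2)+\tfrac14(U_{12}-U_{21})^2\nonumber\\
&+\left[\omega-\tfrac12(U_{12}-U_{21})\right]^2+D+\sum_j|N'_j|^2/s_j\, .\label{sos}
\end{align}

If $m''=0$, then $U$, $\omega$, $D$ and $N'$ all vanish. So $b=0$, which means $[A,S]=0$, and hence $Z_R'=0$. From $D=0$ we get $B_1=\Gamma^T\Gamma B_1=-\Gamma^TA$. Therefore $Z_L'=AS\Gamma+SB_1^T=[A,S]\Gamma=0$. The flow (\ref{geo}) is linear, so $Z$ is constant. \hfill$\square$

\medskip
A confining function is not constant on any complete geodesic. Under (I) and (II), the Hessian of (\ref{E}) is therefore positive definite everywhere. Thus $E$ has exactly one critical point $\varphi_*=(\tau_*,z_*)$, a non-degenerate minimum with value $E_*>0$. When (\ref{compat}) is imposed, this $z_*$ is the point which appears there.

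\section{Dynamics of the Moduli}

In this section, conditions (I) and (II) refer to the regular species. The first result settles the initial condition problem.

\begin{theorem}
Let $\lambda=0$.

(a) If (I) and (II) hold, every solution has $a\to\infty$ and obeys
\be\label{main}
{\rm dist}(\varphi,\varphi_*)^2+\frac{|\dot\varphi|^2+\tr\sigma^2+p}{H^2}+\left|3H^2a^3-E_*\right|\leq C\,a^{-\gamma}\, .
\ee
The constants $C,\gamma>0$ depend only on the species, the $\bar n_i$, $\eta$ and an upper bound $\bar W$ on $W(0)$.

(b) Suppose that (I) or (II) fails, and that the only light species is neutral radiation. If $E$ has no minimum, then $\varphi$ eventually leaves every compact set, for every solution. If $E$ has a minimum, then it has a complete geodesic of minima, each of which supports a solution with constant moduli.
\end{theorem}

In case (a) the three large dimensions become isotropic and expand as $t^{2/3}$, while all moduli come to rest. In case (b) there is a runaway or a flat direction. The second result addresses the overshoot problem.

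\begin{theorem}
Assume (I) and (II). Let ${\cal U}$ be a bounded open set containing $\varphi_*$, such that $V\geq0$ on its closure and $V>V(\varphi_*)$ on its boundary. Outside ${\cal U}$ the smooth function $V$ is arbitrary. For every $\bar W$ and $\eta$ there is a $\lambda_0>0$ with the following property. If $0<\lambda<\lambda_0$, every solution with $W(0)\leq\bar W$ eventually stays in ${\cal U}$ and approaches the set of critical points of $V$ in the closure of ${\cal U}$.
\end{theorem}

If the well has only one critical point, the moduli converge to it. They may start anywhere, even beyond the barrier. The equations are unchanged when $\lambda$ and all densities are multiplied by a common factor and time is rescaled. Small $\lambda$ thus means that the initial density is large compared with the potential.

We first derive an estimate common to both theorems. From here on a prime denotes $d/dx$ with $x=\ln a$, and we write $y=\lambda a^3$. Equations (\ref{fried}) and (\ref{hdot}) give the {\bf energy identity}
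\be\label{Wprime}
W'=-3K-3a^3p-y\langle\nabla V,\varphi'\rangle\, .
\ee
For a smooth function $u$ on ${\cal M}$, put $G=a^3H\langle\nabla u,\dot\varphi\rangle$. Equation (\ref{kg}) gives the {\bf virial identity}
\be\label{virial}
G'=\frac{\dot H}{H^2}\,G+a^3\nabla^2u(\dot\varphi,\dot\varphi)-\langle\nabla u,J\rangle-y\langle\nabla u,\nabla V\rangle\, ,
\ee
where $\nabla^2u$ is the Hessian.

The momentum distributions will enter only through the thermal energies $T_i=\int(\epsilon-m_i)\,d\mu_i$ and their sum $T$. From $k^2=(\epsilon-m)(\epsilon+m)$ and $0\leq m-m^2/\epsilon\leq\epsilon-m$ we obtain
\be\label{thermal}
T\leq3a^3p\leq2T\, ,\qquad n_im_i-T_i\leq\int\frac{m_i^2}{\epsilon}\,d\mu_i\leq n_im_i\, .
\ee

Assume (I) and (II). Let $\Delta=E(\varphi)-E_*$, let $R$ be the sum of $n_im_i$ over the light species, and let $X$ be the sum of $(n_i-\bar n_i)m_i$ over the regular ones. Then
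\be\label{F}
W=E_*+F+X\, ,\qquad F=K+T+R+\Delta\, ,
\ee
and all four terms of $F$ are non-negative.

\begin{lemma}
There are constants $y_0,\gamma\in(0,1)$ and $C>0$ such that, as long as $y\leq y_0$, every solution with $W(0)\leq\bar W$ remains in a fixed compact set of ${\cal M}$, has $H\geq a^{-3/2}/C$, and obeys
\be\label{decay}
F+{\rm dist}(\varphi,\varphi_*)^2\leq C\left(a^{-\gamma}+y^2\right).
\ee
The constants depend only on the species, the $\bar n_i$, $\eta$, $\bar W$ and $V$.
\end{lemma}

{\it Proof.} We begin by confining the solution. By (\ref{freeze}), $W\geq e^{-\eta}E(\varphi)\geq e^{-\eta}E_*$. While $W\leq\bar W+1$, the moduli therefore lie in the compact set ${\cal C}=\{E\leq e^\eta(\bar W+1)\}$. Choose $y_0$ so that
\be
y_0\max_{\cal C}|V|\leq\tfrac12e^{-\eta}E_*\, ,\qquad y_0\max_{\cal C}|\nabla V|\leq\tfrac12\, .
\ee
Equations (\ref{fried}) and (\ref{hdot}) then give
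\be\label{apriori}
\tfrac12W\leq3H^2a^3\leq\tfrac32W\, ,\qquad|\varphi'|^2\leq12\, ,\qquad|\dot H|\leq6H^2\, .
\ee
In particular $H$ cannot vanish. Since $\int y\,dx\leq y_0/3$, the energy identity gives $W\leq\bar W+1/\sqrt3$. By continuity, $W$ never reaches $\bar W+1$ while $y\leq y_0$. Below, $C$ denotes a constant which may change from line to line. On ${\cal C}$ we have $|X|\leq C/a$. We also have ${\rm dist}(\varphi,\varphi_*)^2\leq C\Delta$, because the minimum is unique and non-degenerate.

Next we bound the restoring force. Let $d_\tau$ and $d_z$ be the distances to $\tau_*$ and $z_*$, and take
\be
u=\tfrac12\left(d_\tau^2+\Lambda\,d_z^2\right).
\ee
This function is smooth, since each factor of ${\cal M}$ is simply connected and non-positively curved. We choose $\Lambda=1+\max_{\cal C}d_\tau$ if charged light species are present, and $\Lambda=1$ otherwise.

For $\Lambda=1$, convexity along the geodesic from $\varphi_*$ gives $\langle\nabla u,\nabla E\rangle\geq\Delta$. Increasing $\Lambda$ adds a non-negative term, by (\ref{compat}) and convexity in $z$.

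A charged light species has $m=|hv||q_R|$ with $q_R=0$ at $z_*$. Along a geodesic from $z_*$, the components of $q_R$ in an eigenbasis of $B^TB$ are multiples of $\sinh(b_jd_z)$ for constants $b_j$. Hence $d_z\,\partial\ln m/\partial d_z\geq1$ wherever $m\neq0$. The gradient of $\ln|hv|$ has length at most one. Thus $\langle\nabla u,\nabla\ln m\rangle\geq\Lambda-d_\tau\geq1$.

For regular species, $\nabla\ln m_i$ is bounded on ${\cal C}$. Combining these facts with (\ref{thermal}) yields
\be\label{force}
\langle\nabla u,J\rangle\geq\Delta+R-C\left(T+a^{-1}\right).
\ee

Finally we combine the two identities. We have $|\nabla u|\leq C\sqrt\Delta$, so (\ref{apriori}) gives $|G|\leq C\sqrt{K\Delta}$ and $|\varphi'|\leq C\sqrt K$. Insert these bounds, (\ref{thermal}) and (\ref{force}) in (\ref{Wprime}) and (\ref{virial}), and apply Young's inequality to the products. The result is
\begin{align}
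W'&\leq-K-T+Cy^2\, ,\\
G'&\leq-\tfrac12\Delta-R+C_1\left(K+T+a^{-1}+y^2\right).
\end{align}
Fix $0<\delta\leq1$ so small that $\delta C_1\leq\frac12$ and $\delta|G|\leq\frac12F$. The function $L=W-E_*+\delta G$ then satisfies $\frac12F\leq L-X\leq\frac32F$, and
\be
L'\leq-\tfrac{\delta}2F+C\left(a^{-1}+y^2\right)\leq-\tfrac{\delta}3L+C\left(a^{-1}+y^2\right).
\ee
Integrating with $\gamma=\delta/3$ and $L(0)\leq C$ gives $L\leq C(a^{-\gamma}+y^2)$. The estimate (\ref{decay}) follows. \hfill$\square$

\medskip
{\it Proof of Theorem 2.} Part (a) is Lemma 2 with $y=0$, together with (\ref{thermal}) and (\ref{F}).

In part (b), $E$ is convex and not confining. If it has a minimum, some sublevel set is closed, convex and unbounded, and so contains a geodesic ray starting at the minimum. A bounded convex function on a ray cannot increase, so $E$ is constant there. By Lemma 1 it is constant on the whole geodesic. At each of these minima, a cold gas with $n_i=\bar n_i$ has $J=0$ and gives a solution with constant moduli.

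It remains to show that any accumulation point of a solution is a minimum. First, $a\to\infty$. Otherwise $|\varphi'|^2\leq6$ would keep $\varphi$ bounded, and (\ref{fried}) would bound $H$ away from zero. Suppose that $\varphi(x_k)\to\varphi_\infty$ with $x_k\to\infty$. The function $W$ is non-increasing, with limit at least $e^{-\eta}E(\varphi_\infty)>0$. By (\ref{Wprime}) and (\ref{thermal}), $K$ and $T$ are integrable in $x$, and so is $|\varphi'|^2\leq6K/W$.

On the intervals $[x_k,x_k+1]$ we therefore have $\varphi\to\varphi_\infty$ uniformly, and $J=\nabla E+O(T+a^{-1})$. Take $u=E$ in (\ref{virial}). On these intervals, $G\to0$ and $G'\to-|\nabla E(\varphi_\infty)|^2$ in $L^1$. Integration by parts against a fixed bump function gives $\nabla E(\varphi_\infty)=0$. By convexity, $\varphi_\infty$ is a minimum. \hfill$\square$

\medskip
{\it Proof of Theorem 3.} Fix $y_1\leq y_0$ and let $\lambda<y_1$. By Lemma 2 the solution reaches $a_1=(y_1/\lambda)^{1/3}$, where ${\rm dist}(\varphi,\varphi_*)\leq C(a_1^{-\gamma/2}+y_1)$. For small $y_1$ and large $a_1$, this places $\varphi$ in ${\cal U}$.

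While $\varphi$ stays in ${\cal U}$, we have $3H^2\geq\rho>0$ and $|X|\leq C/a$. The energy identity and (\ref{F}) give
\be
\left(V+\frac{F+X}{y}\right)'=-\frac3y\left(K+a^3p+F+X\right)\leq\frac{C}{\lambda a^4}\, .
\ee
Integrate from $a_1$, and use $F\geq0$ and (\ref{decay}). This yields
\be
V(\varphi)\leq V(\varphi_*)+C\left(y_1+a_1^{-\gamma/2}/y_1\right),
\ee
with $C$ independent of $y_1$ and $\lambda$. Choose first $y_1$ and then $\lambda_0$ so small that the right-hand side is below the minimum of $V$ on the boundary of ${\cal U}$. The solution can then never leave ${\cal U}$.

By (\ref{hdot}), $H$ decreases to a limit $H_\infty\geq0$. If $H_\infty=0$, then $\lambda V\leq3H^2\to0$, so $\varphi$ approaches the zeros of $V$ in ${\cal U}$, which are minima. If $H_\infty>0$, then $a^{-3}J\to0$, since $J$ is bounded. Equation (\ref{hdot}) makes $|\dot\varphi|^2$ integrable in $t$, and (\ref{kg}) bounds $D_t\dot\varphi$. Hence $\dot\varphi\to0$, and
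\be
\frac{d}{dt}\langle\nabla V,\dot\varphi\rangle=-\lambda|\nabla V|^2+o(1)\, .
\ee
Integration over unit time intervals gives $\nabla V\to0$. \hfill$\square$

\section{Examples and Remaining Problems}

Let $z_*$ be the square torus at the self-dual radius, with no two-form and no Wilson lines. Let $e_1,\dots,e_6$ be the charges with one unit of momentum and one unit of winding around each circle, with relative sign chosen so that $e_j\cdot e_k=2\delta_{jk}$. They are purely right-moving at $z_*$, and their orthogonal complement is negative definite. Both gases below therefore satisfy (I) and (\ref{compat}), and (II) is evident for each. The massless states of the enhanced gauge group $SU(2)^6\times E_8\times E_8$ may be added in any amount.

The first example is a {\bf six-species gas}, the smallest possible without quarter-BPS dyons. Take five strings $(Q,P)=(e_j,0)$, $j=1,\dots,5$, with total abundance $\bar n_e$. Add one monopole $(0,e_6)$, carrying Kaluza-Klein and five-brane charge, with abundance $\bar n_m$. Then
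\be
E(\tau,z_*)=\sqrt{2/\tau_2}\,\left(\bar n_e+\bar n_m|\tau|\right),\qquad\tau_*=i\,\bar n_e/\bar n_m\, .
\ee
All 134 moduli converge, and the radii reach the self-dual value familiar from SGC. If monopoles are rare, the final coupling is weak.

The second is a {\bf three-species gas}, the smallest possible of all. Take the dyons $(Q,P)=(ke_j,\,le_{j+3})$ with $j=1,2,3$ and positive integers $k,l$. For large $k$ and $l$ these are BPS black holes. Each has
\be
m^2(\tau,z_*)=\frac{2\left(k^2+l^2|\tau|^2\right)}{\tau_2}+4kl\, ,\qquad\tau_*=i\,k/l\, .
\ee
The final values of all moduli are now set by integers and do not depend on the abundances. In either example, giving $e_j$ momentum $n$ and winding $w$ moves the final radius to $\sqrt{\alpha'n/w}$. Large volume and weak coupling can thus be obtained together.

The three-species gas also damps inhomogeneous moduli fluctuations. Every mass is stationary at $\varphi_*$, so density and metric perturbations drop out of the linearized scalar equation, and gauge fields enter it only quadratically. Consider the cold isotropic background with equal abundances. At $\varphi_*$, (\ref{sos}) reduces to $m''/m=\frac12(\tr A^2+\tr B_1^TB_1)$. The eigenvalues of $\nabla^2E/E_*$ are therefore $\chi=\frac12$ for the axion-dilaton and $\chi=\frac16$ for the other moduli. In conformal time $\xi\propto\sqrt a$, a mode of comoving wavenumber $\mathbf k$ obeys
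\be
\left(\partial_\xi^2+\frac4\xi\,\partial_\xi+\mathbf k^2+\frac{12\chi}{\xi^2}\right)\delta\varphi=0\, .
\ee
The solutions are $\xi^{-3/2}$ times Bessel functions of $|\mathbf k|\xi$, of order $\nu=(9/4-12\chi)^{1/2}$. For $\mathbf k=0$ they are $\xi^{-3/2\pm\nu}$. All of them decay.

The mechanism is not specific to the heterotic string. Without charged light species, Section 5 uses only Lemma 1, the non-positive curvature of a complete, simply connected moduli space, and whether or not $E$ is confining. For {\bf type II strings} on $T^6$, the moduli space is $E_{7(7)}/SU(8)$ and a half-BPS mass is the length of the dressed charge $\psi_i$ in the ${\bf 56}$ \cite{HT}. Equation (\ref{normconvex}) then supplies Lemma 1. A convex $E$ fails to confine exactly when it is bounded on some ray from a fixed base point, and along such a ray $m_i=|e^{s\Xi}\psi_i|$. Theorems 2 and 3 therefore hold for half-BPS type II gases, with (I) and (II) replaced by one condition: for every non-zero symmetric generator $\Xi$, some $\psi_i$ has a component with positive eigenvalue. Since $\Xi$ is traceless, any charges which span the ${\bf 56}$ qualify and fix all 70 moduli. This answers the question of \cite{SS} for half-BPS gases.

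Several problems remain. The first is the {\bf fifth force problem}. For $B=0$ and $\tr A^2=1$, equations (\ref{normconvex}) and (\ref{sos}) give $m''\leq m$. A cold regular gas therefore gives the axion and the dilaton squared masses of at most $3H^2$. It fixes their cosmological values, but a potential is needed to make them heavy. In Theorem 3 this potential is an input, since the toroidal theory does not generate one, and we have not estimated $\lambda_0$ for a specific model.

Second, the theorems concern the dilute gas equations. Their physical use requires that the gas be dilute along the trajectory, and that the coupling be weak if non-BPS strings are included. For $\lambda=0$, diluteness can always be arranged by lowering the overall density, since the trajectory lies in a compact set. We have not derived the production of magnetic states in the Hagedorn phase, and the surviving gas must later be diluted or serve as dark matter.

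Finally, the nonlinear results assume homogeneity and spatial flatness, and they start from three dimensions which are free of winding modes. They address the moduli problem of \cite{RHB}. The singularity and flatness problems discussed there are not affected by them.

\end{document}
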